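# Smoothness and hyperfiniteness of the conjugacy relation on left-orderings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a countable left-orderable group and $E_{\rm lo}(G)$ the conjugacy relation on its space of left-orders. We prove that if $E_{\rm lo}(G)$ is smooth, then every left-order of $G$ is Conradian, $G$ is solvable, and its finitely generated subgroups have finite rank. For solvable groups of finite rank we prove that $E_{\rm lo}(G)$ is hyperfinite and determine when it is smooth. This characterizes smoothness for all finitely generated groups. Using the recent proof that Thompson's group $F$ is nonamenable, we also show that $E_{\rm lo}(F)$ is not treeable, hence not hyperfinite.

## 1. Introduction

Groups are countable, apart from $\mathbb R$ and the group $\mathrm{Aff}_+(\mathbb R)$ of increasing affine maps. We identify a left-order with its positive cone. A left-orderable group $G$ acts on the compact space $\mathrm{LO}(G)$ of left-orders by $g\cdot P=gPg^{-1}$, with orbit relation $E_{\rm lo}(G)$. The Borel space $\mathrm{LO}(G)/G$ is standard exactly when this relation is smooth. Deroin, Navas and Rivas [DNR] asked whether this can fail.

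### Previous results

Calderoni and Clay proved that smoothness implies local indicability, that is, the existence of *some* Conradian order [CC1]. They proved that $E_{\rm lo}(G)$ is universal for nontrivial free products. They also proved nonsmoothness for $\mathbb Z\wr\mathbb Z$, for noncyclic knot groups, and for groups that are not bi-orderable and have no nontrivial finite quotient [CC2].

In [CC3] they showed that $E_{\rm lo}(\mathrm{BS}(1,n))$, $n\ge2$, and $E_{\rm lo}(F)$ are not smooth, and that $E_{\rm lo}(\mathrm{BS}(1,2))$ is Borel bireducible with $E_0$. They asked about other solvable groups, and whether $E_{\rm lo}(F)$ is hyperfinite. Ho, Le and Rossegger [HLR] proved hyperfiniteness for all $\mathrm{BS}(1,n)$. Molina Taucán [Mo] proved smoothness for finitely generated nilpotent groups with cyclic central derived subgroup, and gave nonsmooth nilpotent examples.

General theorems give hyperfiniteness when $G$ is polycyclic or locally virtually nilpotent [SS, CJMST]. For solvable groups of finite rank, [CJMST] treats free actions, whereas the action on $\mathrm{LO}(G)$ is in general not free.

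### New results

A group has *finite rank* if, for some $r$, all its finitely generated subgroups are $r$-generated. We write $G'$ for the derived subgroup.

**Theorem A.** *Let $G$ be a countable left-orderable group with $E_{\rm lo}(G)$ smooth. Then:*

1. *Every left-order of $G$ is Conradian.*
2. *$G$ is solvable, and every finitely generated subgroup of $G$ has finite rank.*
3. *If $G$ is bi-orderable, then $G$ is locally nilpotent and $G''$ is central and locally cyclic.*

In particular, $E_{\rm lo}(G)$ is nonsmooth for every finitely generated bi-orderable group that is not nilpotent. This includes both $\mathrm{BS}(1,n)$, $n\geq 2$, and $F$.

Let $\mathcal K(G)$ be the smallest family of subgroups that contains $G$ and, together with any $H$, contains the kernel of every homomorphism $H\to\mathbb R$. If $H$ has finite rank, its character sphere
$$\mathbb S(H)=(\mathrm{Hom}(H,\mathbb R)\setminus\{0\})/\mathbb R_{>0}$$
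is finite-dimensional. The normalizer $N_G(H)$ acts on it.

**Theorem B.** *Let $G$ be a left-orderable solvable group of finite rank. Then $E_{\rm lo}(G)$ is hyperfinite. It is smooth if and only if every $H\in\mathcal K(G)$ satisfies:*

- *(i) every homomorphism $H\to\mathrm{Aff}_+(\mathbb R)$ has abelian image;*
- *(ii) every $N_G(H)$-orbit in $\mathbb S(H)$ is discrete in its subspace topology.*

*Otherwise $E_{\rm lo}(G)$ is Borel bireducible with $E_0$.*

**Corollary C.** *Let $G$ be finitely generated and left-orderable. Then $\mathrm{LO}(G)/G$ is standard if and only if $G$ is solvable of finite rank and every $H\in\mathcal K(G)$ satisfies (i) and (ii).*

**Theorem D.** *If $E_{\rm lo}(F)$ is treeable, then $F$ is amenable.*

The group $F$ is nonamenable by the 2026 preprint [OAI]; see also the expositions [KL, Ju]. Hence $E_{\rm lo}(F)$ is neither treeable nor hyperfinite, which answers the question in [CC3]. Only this deduction uses [OAI].

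We do not decide hyperfiniteness for solvable groups of infinite rank, such as $\mathbb Z\wr\mathbb Z$.

## 2. Preliminaries

Call a group *tame* if it is left-orderable and its relation $E_{\rm lo}$ is smooth. We write $[x,y]=xyx^{-1}y^{-1}$, and $\mathrm h(G)$ for the Hirsch length of a solvable group. We use the following standard facts; see [CR, DNR].

**(O1)** A subgroup $H$ of a left-orderable group $G$ is *relatively convex* if it is convex for some left-order. Equivalently, $G/H$ has a $G$-invariant linear order. Every left-order of $H$ then extends lexicographically to $G$. Relative convexity is transitive and is preserved by intersections.

**(O2)** The convex subgroups of a left-order form a chain closed under unions and intersections. A *jump* is a pair $C<D$ of consecutive members of the chain. Every $x\ne1$ lies in $D\setminus C$ for exactly one jump. The order is *Conradian* if for all $f,g>1$ there is $n\geq1$ with $fg^n>g$. In that case every jump has $C\lhd D$, and $D/C$ is order-isomorphic to a subgroup of $\mathbb R$. Bi-orders are Conradian.

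**(O3)** Every order on a subgroup of a torsion-free abelian group extends to the whole group.

**(O4)** Let $\chi,\chi':H\to\mathbb R$ be nonzero homomorphisms such that $\chi(h)>0$ implies $\chi'(h)\ge0$. Then $\chi'$ is a positive multiple of $\chi$. Indeed, a subgroup that spans $\mathbb R^2$ meets every open quadrant. In particular, an order-preserving automorphism of a subgroup of $\mathbb R$ is multiplication by a positive number.

Call a continuous action on a compact metrizable space *smooth* if its orbit relation is smooth. By [CC3, Proposition 2.2], which follows Osin, this holds if and only if every orbit is discrete in its subspace topology. Thus smoothness passes to subgroups and to closed invariant sets. The shift on $\{\pm1\}^{\mathbb Z}$ is not smooth.

**Lemma 2.1.** *Let $\Lambda$ act smoothly on a nonempty compact metrizable space $X$. Then there is a finite orbit. If $\pi:X\to Y$ is a continuous equivariant surjection onto a metrizable $\Lambda$-space, then the action on $Y$ is smooth.*

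*Proof.* A discrete orbit is open in its closure. A minimal closed invariant set is therefore a single compact discrete orbit, hence finite. (This is also [CC1, Proposition 2.4].)

Let $y\in Y$. By compactness and Zorn's lemma, there is a minimal closed invariant set $Z\subseteq X$ among those meeting $\pi^{-1}(y)$. Choose $z\in Z\cap\pi^{-1}(y)$. Then $Z=\overline{\Lambda z}$. The set $Z\setminus\Lambda z$ is closed and invariant, so it misses $\pi^{-1}(y)$.

Suppose that $g_ny\to y$ with $g_ny\ne y$. Along a subsequence, $g_nz$ converges to some $z'\in Z\cap\pi^{-1}(y)\subseteq\Lambda z$. By discreteness, $g_nz=z'$ eventually. Then $g_ny=y$, a contradiction. ∎

**Lemma 2.2.** *Let $G$ be tame, $H\le G$ relatively convex, and $N\lhd H$ with $H/N$ left-orderable. If $\Lambda\le G$ normalizes $H$ and $N$, then $\Lambda$ acts smoothly on $\mathrm{LO}(H/N)$. In particular, $H/N$ is tame. If $H/N$ is abelian, then $\Lambda$ acts smoothly on $\mathrm{LO}(B)$ for every $\Lambda$-invariant subgroup $B\le H/N$.*

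*Proof.* The restriction map $\mathrm{LO}(G)\to\mathrm{LO}(H)$ is onto. The orders of $H$ for which $N$ is convex form a closed $\Lambda$-invariant set, which maps onto $\mathrm{LO}(H/N)$. In the abelian case, $\mathrm{LO}(H/N)\to\mathrm{LO}(B)$ is onto by (O3). These maps are continuous and equivariant, so Lemma 2.1 applies. ∎

A linear map is *locally finite* if every vector lies in a finite-dimensional invariant subspace.

**Lemma 2.3.** *Let $B$ be a torsion-free abelian group.*

- *(a) An automorphism $t$ of $B$ that acts smoothly on $\mathrm{LO}(B)$ is locally finite on $B\otimes\mathbb Q$.*
- *(b) Suppose that $B\lhd S$, where $S$ is finitely generated and $S/B$ is nilpotent. If $S$ acts smoothly on $\mathrm{LO}(B)$, then $B$ has finite rank.*

*Proof.* (a) Otherwise $B$ contains a subgroup $B_0=\bigoplus_{i\in\mathbb Z}\mathbb Ze_i$ with $te_i=e_{i+1}$. The action of $t$ on $\mathrm{LO}(B_0)$ is smooth by (O3) and Lemma 2.1. For $\varepsilon\in\{\pm1\}^{\mathbb Z}$, declare $\sum n_ie_i$ positive if $\varepsilon_in_i>0$ for the largest $i$ with $n_i\ne0$. This embeds the shift in $\mathrm{LO}(B_0)$, a contradiction.

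(b) Since $S/B$ is finitely presented, $B$ is generated by the conjugates of finitely many elements. Since $S/B$ is polycyclic, it is a product $\langle t_1\rangle\cdots\langle t_r\rangle$ of cyclic subgroups. Applying (a) successively to $t_r,\dots,t_1$ shows that $B\otimes\mathbb Q$ is finite-dimensional. ∎

**Lemma 2.4.** *Let $G$ be tame and $P$ a Conradian order of $G$. If $g\cdot P=P$, then $g$ normalizes every $P$-convex subgroup.*

*Proof.* Conjugation by $g$ is an order-preserving permutation of the chain of jumps. If it moves a jump $j$, then the jumps $g^nj$ are distinct. For $\varepsilon\in\{\pm1\}^{\mathbb Z}$, reverse the signs of the elements in the jumps $g^nj$ with $\varepsilon_n=-1$. By (O2), the result is a positive cone. This embeds the shift in $\mathrm{LO}(G)$, a contradiction.

So $g$ fixes every jump. Every nontrivial convex subgroup is a union of upper members of jumps, and is therefore normalized by $g$. ∎

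The next lemma uses Smirnov's orders, as in [CC3].

**Lemma 2.5.** *Every homomorphism from a tame group to $\mathrm{Aff}_+(\mathbb R)$ has abelian image.*

*Proof.* The image $L$ is tame by Lemma 2.2. If it is nonabelian, it contains a nontrivial translation and a map of slope different from $1$. Its translation subgroup is then dense. Hence the countable set $\Phi$ of points fixed by some nontrivial element of $L$ is dense.

For $x\notin\Phi$, put $P_x=\{g\in L:g(x)>x\}$. The map $x\mapsto P_x$ is continuous and equivariant. It is injective because $\Phi$ is dense. Small translations now show that the orbit of $P_x$ is not discrete, a contradiction. ∎

## 3. Proof of Theorem A

### 3.1. Every order is Conradian

We use the ping-pong behaviour of non-Conradian orders, an idea due to Navas [Na].

Suppose that $P\in\mathrm{LO}(G)$ is not Conradian. There are $f,g>1$ with $fg^n<g$ for all $n\ge1$. Put
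$$I=\{x\in G:1\le x\le g^n\text{ for some }n\ge1\}.$$
Then $fI,gI\subseteq I$ and $fI<gI$. Hence $u=f^2$, $h=fg$ and $v=g$ map $I$ into itself, and
$$uI<hI<vI.$$
It follows that $hx>x$ for $x\in uI$, and $hx<x$ for $x\in vI$.

Let $K$ be the closure of $\{x\cdot P:x\in I\}$ in $\mathrm{LO}(G)$. We have $h\in x\cdot P$ exactly when $hx>x$. So $h$ is positive throughout $u\cdot K$ and negative throughout $v\cdot K$. These are therefore disjoint compact subsets of $K$.

For $\omega\in\{u,v\}^{\mathbb N}$, put $K_\omega=\bigcap_n\omega_1\cdots\omega_n\cdot K$. These sets are nonempty and pairwise disjoint, and their union $K_\infty$ is compact. The map $T:K_\infty\to K_\infty$ equal to $\omega_1^{-1}$ on $K_\omega$ is continuous. Sending $K_\omega$ to $\omega$ defines a continuous factor map onto the one-sided shift.

Take a nonempty subshift without periodic points, and a minimal nonempty closed $T$-invariant set in its preimage. A point $Q$ of this set is not $T$-periodic and lies in the closure of $\{T^nQ:n\ge1\}$. Its $G$-orbit is therefore not discrete, so $G$ is not tame. This proves (1).

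### 3.2. The bi-orderable case

**Lemma 3.1.** *Let $G$ be tame and bi-orderable.*

- *(a) Every abelian subgroup $B$ lies in a relatively convex abelian subgroup, and $N_G(B)$ acts smoothly on $\mathrm{LO}(B)$.*
- *(b) If $T\le G$ is nilpotent of class at most $2$, then $\dim(T'\otimes\mathbb Q)\le1$.*
- *(c) For any bi-order of $G$, all convex subgroups are normal, and $[G,D]\le C$ for every jump $C<D$.*

*Proof.* (a) A bi-order restricts to an invariant order on each conjugacy class. By (O1), centralizers of arbitrary subsets are relatively convex. The double centralizer $C_G(C_G(B))$ is abelian, contains $B$, and is normalized by $N_G(B)$. Apply Lemma 2.2.

(b) The commutator map $T\times T\to T'$ is bilinear. Suppose that $[a,b]$ and $[c,d]$ are linearly independent. Then there are $x_1,x_2,y\in T$ for which $z_1=[x_1,y]$ and $z_2=[x_2,y]$ are independent. Indeed, otherwise each of $[a,d]$ and $[c,b]$ is proportional to both $[a,b]$ and $[c,d]$, hence trivial. But then $[ac,b]$ and $[ac,d]$ are independent.

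The group $B=\langle y,z_1,z_2\rangle$ is free abelian of rank $3$. Conjugation by $x_1^px_2^q$ fixes $z_1,z_2$ and sends $y$ to $z_1^pz_2^qy$. Fix an injective homomorphism $\chi:B\to\mathbb R$. Choose pairs $(p,q)\ne(0,0)$ with $p\chi(z_1)+q\chi(z_2)\to0$. The corresponding conjugates of the order $\{\chi>0\}$ converge to it, and differ from it by (O4). This contradicts (a).

(c) Normality follows from Lemma 2.4. Passing to $G/C$, assume that $C=1$, and identify $D$ with a subgroup of $\mathbb R$. Then $G$ acts on $D$ through a homomorphism $\lambda:G\to\mathbb R_{>0}$.

Suppose that $\lambda(t)\ne1$. By (a), the image of $t$ lies in a relatively convex abelian subgroup $H/D$ of $G/D$. Then $H$ is relatively convex in $G$, hence tame. For $h\in H$, put $b(h)=[h,t]\in D\subseteq\mathbb R$. The identity $[gh,t]=g[h,t]g^{-1}[g,t]$ gives
$$b(gh)=b(g)+\lambda(g)b(h).$$
So the maps $x\mapsto\lambda(h)x+b(h)$ define an affine action of $H$. An element $d\in D$ acts as translation by $(1-\lambda(t))d$, while $t$ has slope $\lambda(t)\ne1$. The image is nonabelian, contrary to Lemma 2.5. ∎

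We now prove (3). Fix a bi-order on the tame group $G$ and a finitely generated subgroup $S$. We construct convex subgroups $G=C_0>C_1>\cdots$ such that the image $S_n$ of $S$ in $G/C_n$ is nilpotent.

Given $C_n$, stop if $S\cap C_n=1$. Otherwise, since $S_n$ is finitely presented, $S\cap C_n$ is the normal closure in $S$ of finitely many nontrivial elements. Let $C<D$ be the largest of their jumps, and put $C_{n+1}=C$. By Lemma 3.1(c), $S\cap C_n\le D\le C_n$, and the kernel of $S_{n+1}\to S_n$ is central. This kernel is nontrivial and torsion-free. Hence $S_{n+1}$ is nilpotent and
$$\mathrm h(S_{n+1})>\mathrm h(S_n).\tag{3.1}$$

*Each $S_n''$ is cyclic.* This is clear for $n=0$. If $S_n''$ is cyclic, it is central, being a cyclic normal subgroup of a torsion-free nilpotent group. Therefore $[S_{n+1}'',S_{n+1}]$ is central in $S_{n+1}$. By the three subgroups lemma, $S_{n+1}'$ centralizes $S_{n+1}''$, so $S_{n+1}'$ has class at most $2$. Lemma 3.1(b), applied in $G/C_{n+1}$, shows that the finitely generated group $S_{n+1}''$ is cyclic.

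*The construction stops.* Suppose not. Let $\bar S$ be the image of $S$ in the tame bi-orderable group $G/\bigcap_nC_n$. Let $N_n$ be the kernel of $\bar S\to S_n$, so that $\bigcap_nN_n=1$.

A surjection between infinite cyclic groups is injective. Thus the sequence $\bar S''\cap N_n$ is eventually constant, hence eventually trivial. For large $n$, the normal subgroup $B=\bar S'\cap N_n$ is therefore abelian. The quotient $\bar S/B$ is nilpotent, since it embeds in $(\bar S/\bar S')\times S_n$. By Lemmas 3.1(a) and 2.3(b), $B$ has finite rank. So $\mathrm h(\bar S)<\infty$, contradicting (3.1).

Thus every finitely generated $S\le G$ is nilpotent, with $S''$ cyclic and central in $S$. This proves (3). In particular, $G'''=1$.

### 3.3. Solvability

Now let $G$ be any tame group. Its *rational derived series* is given by $G_{(0)}=G$ and
$$G_{(n+1)}=\ker\bigl(G_{(n)}\to (G_{(n)}/G_{(n)}')\otimes\mathbb Q\bigr).$$
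The factors $A_n=G_{(n)}/G_{(n+1)}$ are torsion-free abelian. The orders for which all $G_{(n)}$ are convex form a closed invariant set, which is nonempty by the lexicographic construction.

By Lemma 2.1, this set contains an order $P$ fixed by a finite-index normal subgroup $\Gamma\lhd G$. By §3.1, $P$ is Conradian. By Lemma 2.4, $\Gamma$ normalizes every $P$-convex subgroup. In the rest of this section, convexity refers to $P$.

Partition the chain of convex subgroups according to their images in the finite group $G/\Gamma$. This gives finitely many intervals $\mathcal C_1<\dots<\mathcal C_m$. If $C\le D$ lie in the same interval, then
$$D=(D\cap\Gamma)C.$$
Hence $C\lhd D$. Since $D\cap\Gamma$ fixes $P$, the induced order on $D/C$ is a bi-order.

Put $C_i=\bigcap\mathcal C_i$ and $D_i=\bigcup\mathcal C_i$. Then $D_i\in\mathcal C_i$, so $C_i\lhd D_i$. The sign of an element of $D_i\setminus C_i$ can be read in $D_i/C$ for some $C\in\mathcal C_i$. Therefore $D_i/C_i$ is bi-ordered. It is tame by Lemma 2.2, hence solvable and locally nilpotent by §3.2. The isolators of its derived series give it a finite series with torsion-free abelian factors; see [LR, Chapter 2].

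No convex subgroup lies strictly between $D_i$ and $C_{i+1}$. So these two groups are equal or form a jump. In both cases $C_{i+1}/D_i$ is a torsion-free abelian group.

Since $C_1=1$ and $D_m=G$, we obtain a finite subnormal series of $G$ with torsion-free abelian factors. Thus $G$ is solvable, and $G_{(n)}=1$ for some $n$.

### 3.4. Finite rank

Keep $P$ and $\Gamma$ as above. By (O2) and (O4), $\Gamma'$ acts trivially on $D/C$ for every jump $C<D$.

*The group $\Gamma'$ is locally nilpotent.* Let $R\le\Gamma'$ be finitely generated, and let $R_n$ be its image in $G/G_{(n)}$. Assume inductively that $R_n$ is nilpotent. The kernel of $R_{n+1}\to R_n$ is an $R$-invariant subgroup of $A_n$. It has finite rank by Lemmas 2.2 and 2.3(b), so $\mathrm h(R_{n+1})<\infty$.

Each jump $C<D$ with $C\ge G_{(n+1)}$ and $R\cap C\ne R\cap D$ gives a nontrivial torsion-free central factor of $R_{n+1}$. There are therefore only finitely many such jumps. Every element of $R\setminus G_{(n+1)}$ lies in one of them, so they give a finite central series of $R_{n+1}$. By induction, $R$ is nilpotent.

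It remains to show that each $S=\langle t_1,\dots,t_r\rangle\le\Gamma$ has finite rank. This suffices because $\Gamma$ has finite index. The group $M=S'$ is generated by the elements
$$w\,[t_i^{\pm1},t_j^{\pm1}]\,w^{-1},\qquad w=t_1^{k_1}\cdots t_r^{k_r},\quad k_1,\dots,k_r\in\mathbb Z.\tag{3.2}$$
To see this, work in the free group on the $t_i$. Sort $wt_i^{\pm1}$ by moving its last letter to the left. Each swap contributes a left factor of the form (3.2), because a prefix of a sorted word is sorted. So every element is a product of elements (3.2) followed by a sorted word. For an element of the derived subgroup, that sorted word is empty.

Since $M$ is torsion-free and locally nilpotent, it has a rational Mal'cev Lie algebra $\mathfrak m$, which is locally nilpotent [St]. The subgroups $M\cap G_{(n)}$ give a finite $S$-invariant filtration of $\mathfrak m$ whose factors embed equivariantly in the spaces $A_n\otimes\mathbb Q$. By Lemmas 2.2 and 2.3(a), each $t_i$ is locally finite on these factors, hence on $\mathfrak m$.

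Applying this successively to $t_r,\dots,t_1$, we see that the logarithms of the elements (3.2) span a finite-dimensional subspace. This subspace generates $\mathfrak m$, so $\mathfrak m$ is finite-dimensional by local nilpotence. Thus $M$ has finite rank, and so does $S$. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

### 4.1. Describing the orders

An *affine coordinate* on a group $H$ is a function $b(h)=\rho(h)(0)$, where $\rho:H\to\mathrm{Aff}_+(\mathbb R)$ is a homomorphism whose image contains a nontrivial translation. If $\lambda(h)$ is the slope of $\rho(h)$, then
$$b(gh)=b(g)+\lambda(g)b(h).\tag{4.1}$$
We call $b$ *compatible* with a left-order if $b(h)>0$ implies $h>1$.

The next lemma is an order-theoretic form of Plante's theorem on quasi-invariant measures [Pl]; see also [RT]. We prove the form we need.

**Lemma 4.1.** *Every left-order on a nontrivial solvable group $H$ of finite rank has a compatible affine coordinate. It is unique up to a positive factor.*

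*Proof.* Call $a\in H$ *cofinal* if $\langle a\rangle$ is unbounded above and below.

*Step 1: a cofinal element.* The convex hull of a normal subgroup $N$ is a subgroup. Indeed, if $x\le n$ and $y\le n'$ with $n,n'\in N$, then $xy\le(xn'x^{-1})n$ and $x^{-1}\ge x^{-1}n^{-1}x$. The reverse inequalities are handled in the same way.

Let $N$ be the last term of the derived series whose hull is $H$, and let $D\ne H$ be the hull of $N'$. Then $N/N'$ acts on the ordered set $H/D$. Choose a finite symmetric subset $\Sigma\subseteq N$ whose image generates a subgroup of $N/N'$ with torsion quotient. Choose $a\in\Sigma$ with $aD$ maximal.

By commutativity, a product of $n$ elements of $\Sigma$ sends $D$ to a point at most $a^nD$. Every $c\in N$ has a positive power that acts as such a product. Hence $cD\le a^nD$ for some $n\geq0$, and then also $a^{-n}D\le c^{-1}D$. Since the hull of $N$ is $H$, the element $a$ is positive and cofinal.

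Let $C$ be the union of all proper convex subgroups. It contains $D$ and does not contain $a$. Put $\Omega=H/C$, with base point $o=C$. Let $\bar H$ and $A$ be the images of $H$ and $N$ in $\mathrm{Aut}(\Omega,<)$. Then $A$ is an abelian normal subgroup of $\bar H$ containing the image of $a$.

*Step 2: translation numbers.* For $c$ in the centralizer of $a$ in $\bar H$, define $k(c)\in\mathbb Z$ by
$$a^{k(c)}o\le co<a^{k(c)+1}o.$$
Then $0\le k(cc')-k(c)-k(c')\le1$. The homogenization $\tau(c)=\lim k(c^n)/n$ is a homomorphism, as is every homogeneous quasimorphism on a solvable group [Ca, Chapter 2]. We have $\tau(a)=1$ and $k(c)\le\tau(c)\le k(c)+1$. If $\tau(c)>0$, the sequence $(c^no)_{n\in\mathbb Z}$ increases and is unbounded in both directions, so $c\omega>\omega$ for all $\omega\in\Omega$.

By (O4), there is a homomorphism $\lambda:H\to\mathbb R_{>0}$ with
$$\tau(hch^{-1})=\lambda(h)\tau(c)\qquad(h\in H,\ c\in A).$$
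The preimage of $\ker(\tau|_A)$ in $H$ is thus normal and bounded. Its hull is a proper convex subgroup, so it lies in $C$. Being normal, it acts trivially on $\Omega$. Hence $\tau|_A$ is injective.

*Step 3: existence.* If $\tau(A)$ is cyclic, then $\lambda=1$, so $A$ is central in $\bar H$. Then $\tau$ is defined on all of $\bar H$ and gives a compatible affine coordinate.

Otherwise $\tau(A)$ is dense. Put
$$\pi(\omega)=\sup\{\tau(c):c\in A,\ co\le\omega\}.$$
This real-valued function is nondecreasing, vanishes at $o$, and satisfies $\pi(c\omega)=\tau(c)+\pi(\omega)$ for $c\in A$. By density, these three properties determine it. They also hold for $\omega\mapsto\lambda(h)^{-1}(\pi(h\omega)-\pi(ho))$. Therefore
$$\pi(h\omega)=\lambda(h)\pi(\omega)+\pi(ho).$$
So $b(h)=\pi(ho)$ satisfies (4.1). In the resulting affine action, $a$ is translation by $1$. Thus $b$ is a compatible affine coordinate.

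*Step 4: uniqueness.* A compatible affine coordinate is nondecreasing by (4.1), and is unbounded in both directions. Consequently $\rho(g)$ is a nontrivial translation exactly when $g$ is cofinal.

Let $b,b'$ be two compatible affine coordinates, with slope homomorphisms $\lambda,\lambda'$. Normalize them so that $b(a)=b'(a)=1$. Every element lies between two consecutive powers of $a$, so $|b-b'|\le1$. Since $b(ha^n)=b(h)+n\lambda(h)$, we get $\lambda=\lambda'$.

Thus $d=b-b'$ is a bounded solution of (4.1). If $\lambda=1$, it is a bounded homomorphism, hence zero. If $\lambda(g)>1$ for some $g$, then $d(g^nh)=d(g^n)+\lambda(g)^nd(h)$ forces $d(h)=0$. ∎

Let $G$ be as in Theorem B, and let $P\in\mathrm{LO}(G)$. Put $C_0=G$. While $C_i\ne1$, let $b_i$ be an affine coordinate on $C_i$ compatible with $P\cap C_i$, and put $C_{i+1}=b_i^{-1}(0)$.

The subgroup $C_{i+1}$ is the stabilizer of $0$ in the affine action. Its image meets the nontrivial normal subgroup of translations trivially, so $\mathrm h(C_{i+1})<\mathrm h(C_i)$. We obtain a finite chain and a finite sequence of rays:
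$$G=C_0>C_1>\dots>C_k=1,\qquad [b_i]=\mathbb R_{>0}\,b_i.\tag{4.2}$$
These data determine $P$: an element $x\in C_i\setminus C_{i+1}$ is positive exactly when $b_i(x)>0$. By the uniqueness in Lemma 4.1,
$$g\cdot P=P\iff g\text{ normalizes every }C_i\text{ and fixes every }[b_i].\tag{4.3}$$

### 4.2. Hyperfiniteness

**Lemma 4.2.** *Only countably many subgroups of $G$ are stabilizers of left-orders.*

*Proof.* First, the affine coordinates on a subgroup $H\le G$ span a finite-dimensional space $W(H)$. Those with $\lambda=1$ lie in $\mathrm{Hom}(H,\mathbb R)$. If $\lambda\ne1$, the affine image is nonabelian. Then $b|_{H'}$ is a nonzero element of the finite-dimensional space $\mathrm{Hom}(H',\mathbb R)$, and
$$b(hch^{-1})=\lambda(h)b(c)\qquad(h\in H,\ c\in H').$$
Common eigenvectors with distinct characters are independent, so only finitely many $\lambda$ occur. For fixed $\lambda\ne1$, a solution of (4.1) that vanishes on $H'$ satisfies $b(gh)=b(hg)$, and is therefore a multiple of $1-\lambda$. This proves that $\dim W(H)<\infty$.

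Second, the members of a finite-dimensional space of real functions on a countable set have only countably many zero sets. Indeed, a zero set $Z$ is the common zero set of the subspace vanishing on $Z$. That subspace is defined by vanishing at finitely many points. It follows that only countably many chains occur in (4.2).

Third, if a countable group $L$ acts linearly on a finite-dimensional Euclidean space, then it has only countably many stabilizers of rays. The stabilizer of a line $\mathbb Rw$ is the zero set of $g\mapsto\|gw\wedge w\|^2$, a quadratic polynomial in the matrix entries. So there are countably many line stabilizers. Each of them acts on its invariant lines through finitely many characters, and a ray stabilizer is the subgroup on which one such character is positive.

For each chain, apply the third observation to the actions of $L=\bigcap_iN_G(C_i)$ on the spaces $W(C_i)$. The lemma follows from (4.3). ∎

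We use the following theorem of Conley, Jackson, Marks, Seward and Tucker-Drob [CJMST, Corollary 1.8 and Lemma 2.1]: *every free Borel action of a countable virtually solvable group of finite rank has a hyperfinite orbit relation.* We reduce to free actions as in [SS].

For a subgroup $S\le G$, let $X_S$ be the Borel set of orders with stabilizer exactly $S$. The restriction of $E_{\rm lo}(G)$ to $X_S$ is induced by a free action of $N_G(S)/S$. This group is solvable of finite rank, so the restriction is hyperfinite.

The set $X_S$ meets every orbit in $G\cdot X_S$, so the restriction to $G\cdot X_S$ is hyperfinite too [DJK]. By Lemma 4.2, countably many of these invariant Borel sets partition $\mathrm{LO}(G)$. Hence $E_{\rm lo}(G)$ is hyperfinite. If it is not smooth, it is Borel bireducible with $E_0$ [DJK].

### 4.3. The smoothness criterion

If $H$ satisfies (i), its affine coordinates are exactly the nonzero homomorphisms $H\to\mathbb R$. For such $H\ne1$, Lemma 4.1 defines an $N_G(H)$-equivariant map
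$$\beta_H:\mathrm{LO}(H)\to\mathbb S(H).$$
It is onto by the lexicographic construction.

It is also continuous. Suppose that $Q_n\to Q$, and represent $\beta_H(Q_n)$ and $\beta_H(Q)$ by unit vectors $\chi_n$ and $\chi$. If $\chi(h)>0$, then $h\in Q_n$ eventually, so $\chi_n(h)\ge0$ eventually. By (O4), every limit point of $(\chi_n)$ equals $\chi$.

Suppose that $G$ is tame. Every $H\in\mathcal K(G)$ is relatively convex by (O1). Condition (i) follows from Lemmas 2.2 and 2.5. The group $N_G(H)$ acts smoothly on $\mathrm{LO}(H)$ by Lemma 2.2, so Lemma 2.1 applied to $\beta_H$ gives (ii).

Conversely, assume (i) and (ii) for all $H\in\mathcal K(G)$, and suppose that $g_n\cdot P\to P$. Consider the data (4.2) of $P$. By induction and (i), each $C_i$ belongs to $\mathcal K(G)$ and each $b_i$ is a homomorphism.

Suppose that $g_n$ normalizes $C_i$ for all large $n$, as it does for $i=0$. Then $g_n\cdot(P\cap C_i)\to P\cap C_i$, so $g_n[b_i]\to[b_i]$. By (ii), $g_n$ eventually fixes $[b_i]$, and hence normalizes $C_{i+1}=\ker b_i$. After $k$ steps, (4.3) gives $g_n\cdot P=P$ for all large $n$.

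Thus every orbit is discrete. This proves Theorem B, and Corollary C follows from Theorems A and B. ∎

### 4.4. An explicit family

**Corollary 4.3.** *Let $G=B\rtimes_t\mathbb Z$, where $B$ is torsion-free abelian of finite rank and $1$ is not an eigenvalue of $t$ on $B\otimes\mathbb C$. Then $E_{\rm lo}(G)$ is smooth if and only if $\mu/|\mu|$ is a root of unity different from $1$ for every eigenvalue $\mu$. Otherwise it is Borel bireducible with $E_0$.*

*Proof.* Every homomorphism $G\to\mathbb R$ vanishes on $B$. So $\mathcal K(G)$ consists of $G$, $B$ and certain subgroups of $B$. Also, $B$ acts by translations in every affine action of $G$. Hence (i) fails exactly when $t$ has a positive eigenvalue.

If some $\mu/|\mu|$ is not a root of unity, then $\mathbb S(B)$ contains an invariant circle on which $t$ is conjugate to an irrational rotation. So (ii) fails.

Otherwise some power of $t$ has only positive eigenvalues. Let $H\le B$. The group $N_G(H)$ acts on $\mathbb S(H)$ through a subgroup of $\langle t\rangle$. By the Jordan form, each orbit has only finitely many accumulation points. A nondiscrete orbit is infinite and accumulates at each of its points, so (ii) holds for $H$. It holds trivially for $G$. ∎

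The main theorem of [CC3] and its extension in [HLR] are the case where $B=\mathbb Z[1/n]$ and $t$ is multiplication by $n$.

## 5. Proof of Theorem D

View $F$ as the group of piecewise linear homeomorphisms of $[0,1]$ with dyadic breakpoints and slopes in $2^{\mathbb Z}$. Put $\Delta=\mathbb Z[1/2]\cap[0,1)$. For $g\ne1$, let $d(g)\in\Delta$ be the largest $x$ such that $g$ is the identity on $[0,x]$. Let $s(g)\ne0$ be the logarithm of the right derivative of $g$ at $d(g)$.

We vary the signs in the standard bi-order of $F$, as is done for wreath products in [CC1, CC2]. For $\varepsilon\in\{\pm1\}^\Delta$, put
$$P_\varepsilon=\{g\ne1:\varepsilon(d(g))\,s(g)>0\}.$$
This is a positive cone. Inversion preserves $d$ and negates $s$. If $d(g)<d(h)$, then $gh$ and $hg$ have the same $d$ and $s$ as $g$. If $d(g)=d(h)$ and $s(g),s(h)$ have the same sign, then $d(gh)=d(g)$ and $s(gh)=s(g)+s(h)$.

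We have $d(hgh^{-1})=h(d(g))$ and $s(hgh^{-1})=s(g)$. Moreover, every point of $\Delta$ equals $d(g)$ for some $g$. Therefore $\varepsilon\mapsto P_\varepsilon$ is a continuous equivariant embedding of the generalized shift $F\curvearrowright\{\pm1\}^\Delta$ into $\mathrm{LO}(F)$.

This shift preserves the uniform product measure. It is essentially free, because every $g\ne1$ has an infinite orbit in $\Delta$.

The group $F$ contains $F\times\mathbb Z$, with factors supported in $[0,1/2]$ and $[1/2,1]$. Treeability passes to Borel restrictions and subrelations [JKL]. So if $E_{\rm lo}(F)$ is treeable, then $F\times\mathbb Z$ has an essentially free probability-measure-preserving action with treeable orbit relation.

Every essentially free probability-measure-preserving action of $F\times\mathbb Z$ has cost $1$, and a treeable relation of cost $1$ is hyperfinite almost everywhere [Ga, KM]. A group with such an action that is hyperfinite almost everywhere is amenable [JKL]. Hence $F\times\mathbb Z$ is amenable, and so is $F$. ∎
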